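# Loss of Normal Hyperbolicity and the Existence of Dividing Surfaces in Coupled Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a recrossing-free dividing surface (DS) survives the loss of normal hyperbolicity. Mauguière, Collins, Ezra and Wiggins found that it does in two separable models. We add a general analytic coupling of size $\varepsilon$ to a class of Hamiltonians containing both, and show that the answer is decided by the sign of a product of two explicit integrals. If the product is negative, a smooth recrossing-free DS exists at every noncritical energy near the index-two saddle. If it is positive, there is an energy window in which every dividing surface, even a merely topological one, is recrossed. The window has width proportional to $|\varepsilon|^{2\lambda/(\lambda-\mu)}$, where $\lambda>\mu$ are the tangential and normal exponents. Inside it we determine the reactive flux and the leading error of transition state theory. The flux remains continuous, but coupling changes its singularity at the saddle energy.

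## I. Introduction

Transition state theory estimates a reaction rate by the flux through a dividing surface (DS), and is exact when no trajectory recrosses that surface [1]. For two degrees of freedom (DoF), Pechukas and Pollak showed that a DS built on a periodic orbit is exact when that orbit is the only transition state [2]. When there are several, an alternating sum of their actions bounds the flux from below [3]. In more DoF the periodic orbit is replaced by a normally hyperbolic invariant manifold (NHIM) [4].

Less is known once normal hyperbolicity is lost. Li et al. linked this loss to difficulty in defining a DS [5], and Teramoto et al. classified mechanisms of breakdown [6]. MacKay and Strub described Morse bifurcations of transition states and noted that robustness under all perturbations requires normal hyperbolicity [7]. Mullen et al. gave a numerical test that can rule out a recrossing-free DS [8].

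Mauguière, Collins, Ezra and Wiggins [9] solved two separable models whose invariant manifold contains a saddle with two homoclinic loops. The DS persisted and the flux stayed continuous, whether or not the exponent along the manifold exceeded the normal one. In a separable system, however, the reaction coordinate does not feel the motion on the manifold.

Here we remove separability and obtain:

- A sign criterion for the existence of a recrossing-free DS after normal hyperbolicity is lost. Each alternative holds on an open set of couplings.
- The asymptotic width, including its constant, of the energy window in which no such surface exists.
- The reactive flux in that window, and the error of the surfaces continued from either side of it.

The closest work on the underlying dynamics is by Turaev and Shilnikov [10, 11], who described the orbits near homoclinic loops of a saddle. At fixed coupling and for energies tending to the critical one, the chaotic set found below is of their type. Related results concern the orbit flip [12], weakly coupled Duffing equations [13] and symmetric loops [14]. We need a description that is uniform in energy and coupling, and derive it with Shilnikov's boundary value method [15]. We also use isolating blocks [16] and the relation between flux and action [17]. The new results are the uniform description and its consequences for dividing surfaces and flux.

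Section II introduces the models and general facts about dividing surfaces. Section III states the theorem, applies it to the examples of [9], and proves it. Section IV gives our conclusions. The local estimates are in two appendices.

## II. Coupled Models and Exact Dividing Surfaces

### A. The class of models

We consider
$$H=\tfrac12p_1^2+U(q_1)+\tfrac12p_2^2+W(q_2)+\varepsilon V(q_1,q_2). \tag{2.1}$$

**Assumption 1.** $U,W,V$ are real analytic. $U$ and $W$ have maxima of value zero at the origin, with $U''(0)=-\lambda^2<0$ and $W''(0)=-\mu^2<0$. One of the following holds.

- *Pendulum type.* $q_1$ is an angle, and $U<0$ for $q_1\ne0$.
- *Double-well type.* $q_1\in\mathbb R$, $U\to\infty$ as $|q_1|\to\infty$, and $U$ has exactly two other zeros, both simple. The ratio $V/(1+|U|)$ is bounded for small $|q_2|$.

The index-two saddle at the origin continues to an equilibrium $O_\varepsilon$. We measure the energy $E$ from $H(O_\varepsilon)$.

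For $\varepsilon=0$ the surface $\Lambda=\{q_2=p_2=0\}$ is invariant. If $\lambda<\mu$ it is normally hyperbolic and persists [18], which is the setting of [7]. We treat $\lambda>\mu$, where normal hyperbolicity fails.

The surface $\Lambda$ contains two homoclinic loops $q_1=x_\sigma(t)$, where $\sigma=\pm$ is the side on which the loop leaves the saddle. Choose the time origins so that the distance to the saddle is asymptotic to $c_\sigma e^{-\lambda|t|}$ at both ends. Then $x_\sigma(-t)=x_{\bar\sigma}(t)$, with $\bar\sigma=-\sigma$ for pendulum type and $\bar\sigma=\sigma$ for double-well type. Writing $V_2=\partial V/\partial q_2$, define
$$m_\sigma=\int_{-\infty}^{\infty}e^{\mu t}\,\big[V_2(x_\sigma(t),0)-V_2(0,0)\big]\,\mathrm dt. \tag{2.2}$$
These integrals converge because $\lambda>\mu$.

### B. The bottleneck, reactive flux and dividing surfaces

Write $W=-Q(q_2)^2/2$ with $Q'(0)=\mu$. Fix $\rho>0$ such that $Q'\ge\mu/2$ on $[-\rho,\rho]$. The *bottleneck* is the compact set
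$$N_E=\{H=E,\ |q_2|\le\rho\},$$
with ends R ($q_2=-\rho$) and P ($q_2=\rho$). For small $\varepsilon$, $\ddot q_2$ points outwards at both ends, so orbits enter and exit transversally or only touch from outside.

A *trajectory* is a maximal orbit segment in $N_E$. It is *reactive* if it joins different ends, and *nonreactive* if it enters and exits at the same end. The *trapped set* $K_E$ consists of the orbits that stay in $N_E$ for all time. The *reactive flux* $\phi(E)$ is the area, for $\omega=\mathrm dp\wedge\mathrm dq$, of the entry points of R→P trajectories.

The functions $\hat u=Q+p_2$ and $\hat s=Q-p_2$ satisfy
$$\dot{\hat u}=Q'\hat u-\varepsilon V_2,\qquad \dot{\hat s}=-Q'\hat s+\varepsilon V_2 .$$
Hence there is a constant $L_0$ with the following property.

**(F)** Once $|\hat u|\ge L_0|\varepsilon|$, it grows, and the trajectory exits at the end given by the sign of $\hat u$. In backward time the same holds for $\hat s$ and the end of entry.

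In particular, $K_E$ lies in the tube $\mathcal T=\{|\hat u|,|\hat s|\le L_0|\varepsilon|\}$.

**Definition 1.** A *divider* is a closed set $S$ in the interior of $N_E$ whose complement is a disjoint union of open sets $\mathcal M_-\supset$ R and $\mathcal M_+\supset$ P. It is *exact* if reactive trajectories meet it once and nonreactive trajectories miss it. An *exact DS* is an exact divider that is a closed surface.

Exactness is stronger than the local no-recrossing property used in [9]. It is what makes the flux through $S$ equal to $\phi$. The surface $q_2=0$ of [9] is exact when $\varepsilon=0$.

**Proposition 1.** For small $\varepsilon$:

1. $\phi$ is continuous in $(E,\varepsilon)$.
2. There is an exact divider that is a smooth surface away from $K_E$.
3. Suppose $K_E$ is a finite union of hyperbolic periodic orbits. Suppose that, for each of them, the two unstable branches exit at opposite ends and the two stable branches enter at opposite ends. Then a smooth exact DS exists, and $\phi$ is a signed sum of the actions of these orbits.

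*Proof.* (1) Entry points whose trajectories never exit have zero area, since otherwise they would sweep out infinite Liouville volume in $N_E$. For every other entry point, the end of exit is stable under small changes of $(E,\varepsilon)$. Dominated convergence gives continuity.

(2) Let $\tau$ be the transit time of a reactive trajectory. Choose a smooth function $h$ of its entry point with $0<h<\tau$ and $\min(h,\tau-h)\to\infty$ as $\tau\to\infty$; for example, $h=\tau/2$. Let $S$ consist of $K_E$ and the points reached at time $h$.

Assign each half of a reactive trajectory to the side of its own end. Assign every other trajectory outside $K_E$ to the side at which it enters or exits. Both sides are open. The only point to check is one on a trajectory that is trapped in one time direction. Nearby reactive trajectories have large $\tau$, so their crossing is remote in that direction, and the nearby points lie on the same side.

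(3) Near each periodic orbit take Floquet coordinates $X,Y$ that straighten its invariant manifolds, so that $\dot X/X>0$ and $\dot Y/Y<0$. Choose signs so that $X>0$ leads to P and $Y>0$ comes from P. In small enough neighbourhoods, each trajectory makes at most one visit, since it arrives and departs along these branches.

A reactive trajectory with large $\tau$ makes such a visit with $XY<0$. It therefore crosses $X+Y=0$ once, transversally, at a time $h_0$. Put
$$h=\psi(\tau)h_0+(1-\psi(\tau))\,\tau/2,$$
where the smooth cutoff $\psi$ vanishes unless $\tau$ is large and equals one for larger $\tau$. The divider of (2) now coincides with $X+Y=0$ near $K_E$, so it is smooth. Its forward half has boundary $K_E$, and Stokes' theorem gives the flux. ∎

Thus a separating *set* always exists. The question is whether it can be a surface.

## III. Coupled Dynamics: Trapped Orbits, Dividing Surfaces and Flux

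### A. The main result and two examples

When $m_+m_->0$, put
$$\delta=\Big(1-\frac\mu\lambda\Big)\frac{\varepsilon^2m_+m_-}{2}\left(\frac{\mu\,\varepsilon^2m_+m_-}{4\lambda^3c_+c_-}\right)^{\mu/(\lambda-\mu)}. \tag{3.1}$$
For $0<v<1$, let $t_1<t_2$ be the roots of
$$\lambda e^{-\mu t}-\mu e^{-\lambda t}=(\lambda-\mu)v,$$
and let $t_\pm$ be the root of
$$\lambda\frac{m_\pm}{m_\mp}e^{-\mu t}+\mu\frac{c_\pm}{c_\mp}e^{-\lambda t}=(\lambda-\mu)v.$$
Define
$$F_0(v)=2\int_v^1(t_2-t_1)\,\mathrm dv',\qquad F_1(v)=\int_0^v(t_++t_--2t_2)\,\mathrm dv'. \tag{3.2}$$
Both are positive. For $F_1$, dropping the terms in $e^{-\lambda t}$ would decrease $t_\pm$, increase $t_2$ and make the integrand zero.

**Theorem.** Let Assumption 1 hold, with $\lambda>\mu$ and $m_+m_-\ne0$. Fix $\kappa\in(0,1)$. There are $\varepsilon_0,E_0>0$ such that the following holds for $0<|\varepsilon|<\varepsilon_0$ and $0<|E|<E_0$.

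**(a)** Suppose that $m_+m_-<0$, or that $m_+m_->0$ and $E\notin[-(1+\kappa)\delta,0]$. Then $K_E$ consists of one or two hyperbolic periodic orbits, a smooth exact DS exists, and $\phi$ is the total action of $K_E$.

**(b)** Suppose that $m_+m_->0$ and $-(1-\kappa)\delta<E<0$. Then $K_E$ is a suspension of a subshift of finite type with entropy $\log3$, and no exact DS exists. Every divider that is a closed topological surface is crossed by an open set of nonreactive trajectories.

**(c)** In case (b), $K_E$ contains sets $\Gamma_0,\Gamma_1,\Gamma_2$, each made of one or two periodic orbits that together follow each loop once. $\Gamma_0$ continues the trapped set from below the window, and $\Gamma_1$ continues it from above. Let $A_j$ be the action of $\Gamma_j$, and put $E=-v\delta$. As $\varepsilon\to0$, uniformly for $v$ in compact subsets of $(0,1)$,
$$\phi=A_0+A_1-A_2+o(\delta),$$
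$$A_0-\phi=\delta\,[F_0(v)+o(1)],\qquad A_1-\phi=\delta\,[F_1(v)+o(1)].$$

A DS whose forward half is bounded by $\Gamma_j$ carries flux $A_j$. Part (c) therefore gives the error of transition state theory for both natural choices. It also shows that an alternating sum of the kind introduced in [3] is asymptotically exact.

In both examples of [9], $\mu=\sqrt{\alpha_2}$. Put $\nu=\mu/\lambda$. We use
$$\int_{-\infty}^\infty e^{\nu t}\operatorname{sech}t\,\mathrm dt=\frac{\pi}{\cos(\pi\nu/2)},\qquad\int_{-\infty}^\infty e^{\nu t}\operatorname{sech}^2t\,\mathrm dt=\frac{\pi\nu}{\sin(\pi\nu/2)}.$$

**Example 1. Pendulum coupled to a double well.** Measuring $q_1$ from the upright position, $U=\alpha_1^2(\cos q_1-1)$. Then $\lambda=\alpha_1$, $x_+=4\arctan e^{\lambda t}$ and $c_\pm=4$. For $V=q_2[k_1\sin q_1+k_2(1-\cos q_1)]$,
$$m_\pm=\frac{2\pi\nu}{\lambda}\left[\frac{k_2}{\sin(\pi\nu/2)}\mp\frac{k_1}{\cos(\pi\nu/2)}\right].$$
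The window is present if $|k_2|\cot(\pi\nu/2)>|k_1|$, and absent under the reverse inequality.

**Example 2. Two coupled double wells.** Here $U=-\alpha_1q_1^2/2+q_1^4/4$. Then $\lambda=\sqrt{\alpha_1}$, $x_\pm=\pm\sqrt2\lambda\operatorname{sech}\lambda t$ and $c_\pm=2\sqrt2\lambda$. For $V=q_2(k_1q_1+k_2q_1^2)$,
$$m_\pm=\frac{2\pi\mu k_2}{\sin(\pi\nu/2)}\pm\frac{\sqrt2\,\pi k_1}{\cos(\pi\nu/2)}.$$
The coupling $q_1q_2$ thus preserves the exact DS, while $q_1^2q_2$ destroys it in the window.

### B. The trapped set

From now on $\lambda,\mu$ denote the exponents at $O_\varepsilon$. They change by $O(\varepsilon)$, which alters $\delta$ by a factor $1+o(1)$ and the functions (3.2) by $o(1)$.

Appendix A constructs canonical coordinates $z=(\xi,\eta,u,s)$ near $O_\varepsilon$ in which
$$H=-\lambda\xi\eta-\mu us+\dots$$
The unstable variables are $\xi$ and $u$. Up to $O(\varepsilon)$, $u$ and $s$ are positive multiples of $\hat u$ and $\hat s$.

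Fix a small box $|\xi|,|\eta|\le d$. Loop $\sigma$ leaves it through $\mathrm{Out}_\sigma=\{\xi=\sigma d\}$ and returns through $\mathrm{In}_\sigma=\{\eta=\bar\sigma d\}$. For $\varepsilon=0$ these crossings occur at times $t^-_\sigma$ and $t^+_\sigma$. Orbits in $\mathcal T$ alternate between *loop segments* outside the box and *passages* through it.

At a given energy, a loop segment is determined by
$$a=\text{the value of }s\text{ on Out},\qquad b=\text{the value of }u\text{ on In}.$$
Enlarge $L_0$ so that loop segments with $|a|,|b|\le|\varepsilon|$ lie in the interior of $\mathcal T$. Also require that, in the box, $u$ has the sign of $\hat u$ when $|\hat u|\ge L_0|\varepsilon|$, and likewise for $s$. Then choose $L$ so large that $|u|\ge L|\varepsilon|/4$ implies $|\hat u|>L_0|\varepsilon|$, and likewise for $s$.

For a passage from loop $\sigma$ to loop $\sigma'$, let $T$ be its duration plus $t_\sigma^+-t_{\sigma'}^-$. Call it *reflecting* if $\sigma'=\bar\sigma$, and *straight* otherwise. Its model energy is
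$$\mathcal E(T)=\begin{cases}-2\lambda^2c_\sigma^2e^{-\lambda T}-\tfrac12\varepsilon^2m_\sigma^2e^{-\mu T}&\text{(reflecting)},\\[2pt] 2\lambda^2c_+c_-e^{-\lambda T}-\tfrac12\varepsilon^2m_+m_-e^{-\mu T}&\text{(straight)}.\end{cases} \tag{3.3}$$
Put $w=e^{-\lambda T}+\varepsilon^2e^{-\mu T}$, and fix $0<c_0<\min(\mu,\lambda-\mu)$. In estimates, $T$ means $\operatorname{Re}T$.

**Lemma 1.** Let $E\ne0$ and $\varepsilon\ne0$ be small.

1. Consider a trajectory starting on In with $|u|,|s|<L|\varepsilon|$. Either $|u|$ reaches $L|\varepsilon|$ inside the box, where $u$ has its initial sign, or the trajectory reaches Out first. In the second case, its initial $u$ is $O(\varepsilon e^{-\mu T})$, $T\to\infty$ uniformly as $(E,\varepsilon)\to0$, and $e^{-\lambda T}\le C(|E|+\varepsilon^2e^{-\mu T})$. The time-reversed statement holds for $s$.

2. Let $a,b,T$ be complex, with $|a|,|b|\le|\varepsilon|$, $\operatorname{Re}T$ large and $|\operatorname{Im}T|\le1$. There is a passage, analytic in $(a,b,T)$, whose end values of $(u,s)$ match those of two loop segments of energy $E$: a preceding one with first coordinate $a$, and a following one with second coordinate $b$. Any real passage in $\mathcal T$ with these properties coincides with it. Its initial $u$ and final $s$ are $O(\varepsilon e^{-\mu T})$, and its energy is
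$$\mathcal E(T)+O(\vartheta w),\qquad \vartheta=|\varepsilon|+|E|+e^{-c_0T}+\frac{|a|+|b|}{|\varepsilon|}.$$
Throughout the passage, $-\lambda\xi\eta$ and $-\mu us$ equal the first and second terms of (3.3), up to the same error.

The proof is in the appendices. The passage in (2) joins the two loop segments into an orbit exactly when its energy equals $E$.

The numbers of real roots of $\mathcal E(T)=E$ are as follows. In the last row, $\min\mathcal E=-\delta$.

| Passage | $E<0$ | $E>0$ |
|---|---|---|
| Reflecting | one | none |
| Straight, $m_+m_-<0$ | none | one |
| Straight, $m_+m_->0$ | two if $E>-\delta$; none if $E<-\delta$ | one |

Let $\mathcal G$ be the directed graph with vertices $\pm$ and one edge $\sigma\to\sigma'$ for each root.

**Proposition 2.** In cases (a) and (b):

1. $K_E$ is a suspension of the shift on the paths of $\mathcal G$, and its periodic orbits are hyperbolic.
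2. Every point of $K_E$ is a limit both of R→R and of P→P trajectories.
3. The unstable manifold of each periodic orbit contains trajectories exiting at each end. Its stable manifold contains trajectories entering at each end.

*Proof.* For all real $T$,
$$|\mathcal E-E|+|\mathcal E'|\ge c\,w, \tag{3.4}$$
with $c>0$ depending on $\kappa$. This is immediate when the two terms of (3.3) have the same sign. Otherwise, let $T_*$ minimise $\mathcal E$. Then
$$\mathcal E(T_*+t)=\delta\,\frac{\mu e^{-\lambda t}-\lambda e^{-\mu t}}{\lambda-\mu}. \tag{3.5}$$
The derivative is comparable to $w$ away from $t=0$, and near $t=0$ we have $|\mathcal E-E|\ge\kappa\delta/2$.

Restrict to $|a|,|b|\le r|\varepsilon|$, with $r$ small and fixed, and then take $E_0,\varepsilon_0$ small. All relevant $T$ are large, so $\vartheta$ is small. By (3.4) and $\mathcal E''=O(w)$, every real solution of the true energy equation lies within $O(\vartheta)$ of a model root. Rouché's theorem gives exactly one solution near each model root, analytic in $(a,b)$ and real for real data.

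Number successive loop segments by $j$. Each edge $e$ now gives a relation
$$(b_j,a_{j+1})=\Psi_e(a_j,b_{j+1}),\qquad \Psi_e=O(\varepsilon e^{-\mu T}). \tag{3.6}$$
By Cauchy's estimate, $\Psi_e$ maps the real square of half-side $r'=r|\varepsilon|/2$ into itself, with Lipschitz constant at most $1/2$. By Lemma 1(1), all trapped orbits have their coordinates in this square.

For each bi-infinite path, (3.6) is a contraction in the supremum norm. It has a unique solution, whose dependence on remote edges decays exponentially. This gives the coding. The linearised relations have no nonzero bounded solution, so periodic orbits have no nontrivial multiplier of modulus one.

The same contraction solves (3.6) on a finite path with prescribed $a_{-n},b_n\in[-r',r']$. If $b_n=\pm r'$, the second alternative of Lemma 1(1) is impossible, so by (F) the trajectory exits at the end of that sign. Likewise $a_{-n}=\pm r'$ fixes the entry. Letting $n\to\infty$ proves (2). Letting only one end of the path tend to infinity proves (3). ∎

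### C. Dividing surfaces

**Proof of (a).** Exactly one edge enters and one leaves each vertex of $\mathcal G$. So $K_E$ consists of one or two periodic orbits, which together follow each loop once.

Each unstable branch is connected and contains no trapped orbit, so it exits at a single end. By Proposition 2(3), the two branches exit at opposite ends. The same argument applies to the stable branches, and Proposition 1(3) applies.

As $(E,\varepsilon)\to0$, $\phi$ tends to the sum of the two positive loop actions, by Proposition 1(1). Hence all signs in the sum of actions are positive. ∎

**Proof of (b).** The adjacency matrix of $\mathcal G$ is
$$\begin{pmatrix}2&1\\1&2\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}1&2\\2&1\end{pmatrix},$$
so the entropy is $\log3$.

Let $S$ be a divider. Suppose that no R→R trajectory enters $\mathcal M_+$ and no P→P trajectory enters $\mathcal M_-$. Since these sets are open, Proposition 2(2) gives $K_E\subset S$. Entering the opposite side is an open condition, so it suffices to show that no closed topological surface contains $K_E$.

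Suppose that $S$ is such a surface, and fix a periodic orbit $\gamma\subset K_E$. The coding supplies an orbit $\zeta\subset K_E$ homoclinic to $\gamma$, and other periodic orbits accumulating on $\gamma$. Choose a neighbourhood $\mathcal O$ of $\gamma$ that contains no other complete orbit and carries an angle $\varphi$ with $\dot\varphi>0$.

The curve $\gamma$ has an annular or Möbius neighbourhood in $S\cap\mathcal O$. Lift it to a strip $\mathbb R\times[-1,1]$, with $\gamma$ as the axis. The lifted angle differs from the horizontal coordinate by a bounded amount.

*Claim.* If the forward tail of $\zeta$ has a lift on one side of the axis, then every orbit in $S$ that comes close enough to $\gamma$ on that side stays in $\mathcal O$ thereafter.

To see this, draw vertical segments from $(X_0,0)$ and $(X_1,0)$ to their first meetings with the lifted tail, for large $X_0<X_1$. Together with arcs of the tail and the axis, they bound a Jordan domain. Fix $X_*$ so far beyond $X_0$ that $\varphi$ near $(X_*,0)$ exceeds its values on the left segment.

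For all large $X_1$, the domain contains a fixed half-disc about $(X_*,0)$. An orbit starting there cannot meet the axis. If it meets the tail, it follows it from then on. It cannot reach the left segment, because $\varphi$ increases. So it can leave only through the right segment, and $X_1$ is arbitrary. Any orbit close enough to $\gamma$ on this side has a lift that passes through the half-disc. This proves the claim.

The claim also holds with time reversed. If the periodic orbits accumulate on a side occupied by a tail of $\zeta$, some of them lie entirely in $\mathcal O$, a contradiction. Otherwise both tails occupy the same side. Applying the claim to points far back on $\zeta$ then gives $\zeta\subset\mathcal O$, again a contradiction. ∎

### D. The flux inside the window

We prove (c) by constructing a surface whose net flux is nearly $\phi$ and evaluating the action of its boundary. Throughout, $E=-v\delta$.

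Since $\delta^{1-\mu/\lambda}\asymp\varepsilon^2$, the inequality in Lemma 1(1) gives $e^{-\mu T}=O(\delta/\varepsilon^2)$. In the second alternative of that lemma, therefore,
$$|u|\le C\delta/|\varepsilon|=o(\varepsilon)\quad\text{on In}, \tag{3.7}$$
and similarly for $s$ on Out.

**Step 1. A surface with nearly the correct flux.** Let $\Sigma^+$ and $\Sigma^-$ be the parts of the In and Out sections where $|u|,|s|<L|\varepsilon|$. Define two functions on $N_E$ with values in $\{0,1\}$:

- $f=1$ if $u>0$ at the next visit to $\Sigma^+$, or if there is no such visit and the trajectory exits at P.
- $g=1$ if $s>0$ at the last visit to $\Sigma^-$, or if there was no such visit and the trajectory entered at P.

By (F), $f$ is locally constant and predicts the exit correctly wherever $|\hat u|>L_0|\varepsilon|$. The same holds for $g$ and the entry wherever $|\hat s|>L_0|\varepsilon|$.

Every trapped orbit crosses $\Sigma^\pm$, so compactness bounds the times involved in these definitions. The level sets of $f$ and $g$ are consequently subanalytic, and Stokes' theorem holds for compact subanalytic chains [19].

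Let $Z$ be the 2-chain made of two pieces:

- the part of the discontinuity surface of $f$ where $g=0$, co-oriented towards $f=1$;
- the part of the entry section at R where $f=1$.

Away from $\Sigma^+$, the discontinuity surface consists of orbit segments and carries no flux. If $\Delta f$ is the jump of $f$ along the flow, then
$$\int_Z\omega=\int_{\text{entry at R}}f\,\omega+\int_{\Sigma^+}(1-g)\,\Delta f\,\omega .$$
Let $\chi=0$ on trajectories that entered at R, and $\chi=1$ on all others. Summing the jumps along trajectories gives the same formula for $\phi$, with $\chi$ in place of $g$. The difference is thus bounded by the area of
$$\{\Delta f\ne0,\ g\ne\chi\}\subset\Sigma^+.$$

By (F), a loop segment ending in this set lies in $\mathcal T$. The first alternative of Lemma 1(1) would give $\Delta f=0$, and its time reverse would give $g=\chi$. Hence $|a|,|b|\le C\delta/|\varepsilon|$ by (3.7), and
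$$\phi=\int_Z\omega+O(\delta^2/\varepsilon^2)=\oint_{\partial Z}p\,\mathrm dq+o(\delta). \tag{3.8}$$

**Step 2. The boundary.** Before restriction to $g=0$, the two pieces of $Z$ form the boundary of $\{f=1\}$ with its part in P removed. Their edge lies on P where $\hat u$ is small, and $g=1$ near there. Also, $g=0$ near the entry section at R.

So $\partial Z$ is the intersection of the discontinuity surfaces of $f$ and $g$. This lies in $\mathcal T$ and consists of:

- the two loop segments with $a=b=0$;
- the passages with $a_j=b_{j+1}=0$, one for each edge of $\mathcal G$;
- arcs in $\Sigma^+\cap\{a=0\}$ and $\Sigma^-\cap\{b=0\}$, of length $O(\delta/|\varepsilon|)$ in $b$ and $a$ respectively.

The intersections along loops and passages are transverse, because $(a_j,b_j)$ and $(a_j,b_{j+1})$ are local coordinates there. The loops have multiplicity $\pm1$, and the sign is $+1$ by the limiting value of $\phi$, as in (a).

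To find the other multiplicities, move along $\{a=0\}\subset\mathrm{In}_\sigma$ from $b=-r'$ to $b=r'$. The value of $f$ just after the section goes from 0 to 1. It switches exactly at the three passages that leave loop $\sigma$. Since $\partial Z$ is a cycle, their multiplicities are $+1,-1,+1$ in this order.

On this arc $s$ is constant to leading order, and $-\mu us=E+\lambda\xi\eta+o(\delta)$. The order in $b=u$ is therefore that of $-\lambda\xi\eta$, or its reverse. Let $T_1<T_2$ be the straight roots and $T_\pm$ the reflecting roots. The quantity $-\lambda\xi\eta$ is negative for $T_\sigma$, positive for $T_2$, and larger for $T_1$, with gaps of order $\delta$. The middle passage, of multiplicity $-1$, is the one with root $T_2$.

**Step 3. The actions.** Add an exact form to $p\,\mathrm dq$ so that in the box it equals
$$\Theta=\tfrac12(\xi\,\mathrm d\eta-\eta\,\mathrm d\xi+u\,\mathrm ds-s\,\mathrm du).$$
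By (A.5), a passage contributes $E$ times its duration, up to $o(\delta)$. Here $\vartheta$ is bounded by a positive power of $|\varepsilon|$ and $T=O(\log(1/|\varepsilon|))$.

The differential of the action of a loop segment is
$$(\text{duration})\,\mathrm dE+\Theta|_{\rm In}-\Theta|_{\rm Out}.$$
Integrate this from the homoclinic loop $a=b=E=0$, where $\xi=u=0$ on In and $\eta=s=0$ on Out.

On In, $\eta$ is constant, $s$ varies by $o(\varepsilon)$ and $u=O(\delta/\varepsilon)$. The integral of $\Theta$ along these paths, or along the arcs of Step 2, is therefore the increment of $-\tfrac12(\xi\eta+us)$, up to $o(\delta)$. On Out it is the increment of $+\tfrac12(\xi\eta+us)$.

Collect these terms at the ends of the passages, and absorb the loop durations into $T$. Apart from the homoclinic actions, each passage then contributes $ET-\xi\eta-us$. By Lemma 1(2), this equals
$$J=ET+\int_T^\infty\mathcal E(T')\,\mathrm dT',$$
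evaluated at the model root, up to $o(\delta)$.

Let $A_{\rm hom}$ be the total action of the two homoclinic loops. Then (3.8) becomes
$$\phi=A_{\rm hom}+J_++J_-+2J_1-2J_2+o(\delta).$$
Let $\Gamma_0$ be the periodic orbits formed by the reflecting edges. For $i=1,2$, let $\Gamma_i$ be those formed by the straight edges with root $T_i$. The same computation, without arcs, gives
$$A_0=A_{\rm hom}+J_++J_-+o(\delta),\qquad A_i=A_{\rm hom}+2J_i+o(\delta).$$
This proves the first formula in (c).

Finally, $\mathrm dJ/\mathrm dE=T$. We have $J_1=J_2$ at $E=-\delta$, and $J_2,J_\pm\to0$ as $E\uparrow0$. Hence
$$A_0-\phi=2\int_{-\delta}^E(T_2-T_1)\,\mathrm dE'+o(\delta),$$
$$A_1-\phi=\int_E^0(T_++T_--2T_2)\,\mathrm dE'+o(\delta).$$
The scaling $T=T_*+t$ of (3.5) turns these integrals into $\delta F_0$ and $\delta F_1$. ∎

### E. Further consequences of the loss of normal hyperbolicity

For $\varepsilon=0$,
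$$\frac{\mathrm d\phi}{\mathrm dE}=\frac2\lambda\log\frac1{|E|}+O(1).$$
When $\lambda>\mu$, arbitrarily weak coupling changes this singularity.

**Corollary 1.** Under the hypotheses of the theorem, fix a small $\varepsilon\neq0$. If $m_+m_-<0$, then as $E\to0$,
$$\frac{\mathrm d\phi}{\mathrm dE}=\frac2\mu\log\frac1{|E|}+O(1).$$
If $m_+m_->0$, then $\mathrm d\phi/\mathrm dE$ stays bounded as $E\downarrow0$.

*Proof.* In case (a), $\mathrm d\phi/\mathrm dE$ is the total period. Up to $O(1)$, this is the sum of two roots of $\mathcal E=E$. If $m_+m_-<0$, both roots tend to infinity and the term in $e^{-\mu T}$ dominates. If $m_+m_->0$, they tend to the finite zero of $\mathcal E$. ∎

With further DoF the failure is no longer confined to a narrow window.

**Corollary 2.** Let $m_+m_->0$, and add $n-2\ge1$ uncoupled harmonic oscillators to (2.1). For small $\varepsilon\ne0$, there is no $C^1$ exact DS at any total energy $E>-(1-\kappa)\delta$.

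*Proof.* Choose $E'<E$ in the window, and give the remaining energy to the oscillators. By Proposition 2(2), an exact DS contains the product of $K_{E'}$ with the oscillators' energy sphere.

Continue a periodic orbit of $K_{E'}$ in $E'$. The corresponding products form a manifold of dimension $2n-3$ inside the DS. Homoclinic points accumulate on the periodic orbit along its stable and unstable directions, which supplies two further independent tangent vectors. The DS would then have a tangent space of dimension at least $2n-1$, whereas its dimension is $2n-2$. ∎

## IV. Conclusions and Outlook

Continuity of the flux, found in [9] for separable models, holds for every small coupling. Survival of an exact DS depends on the sign of $m_+m_-$. When this product is positive, the loss of normal hyperbolicity creates a chaotic trapped set that no surface can contain. Transition state theory then has the error given by (3.1) and (3.2). The obstruction lies within $O(\varepsilon)$ of $\Lambda$, so a smaller fixed choice of $\rho$ does not remove it.

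The theorem does not cover $\lambda=\mu$, $m_+m_-=0$, or the transition layer of width $o(\delta)$ around $E=-\delta$. It does not exclude surfaces with only the local no-recrossing property. Gap time distributions, which depend on the dynamics outside the bottleneck, and coupled bath modes remain to be treated.

## Appendix A: Passage past the saddle

**Coordinates.** For $\varepsilon=0$, use the convergent normal form in each DoF [20], with
$$q_1=\frac{\xi+\eta}{\sqrt{2\lambda}}+\dots,\qquad q_2=\frac{u+s}{\sqrt{2\mu}}+\dots,\qquad \omega=\mathrm d\xi\wedge\mathrm d\eta+\mathrm du\wedge\mathrm ds.$$
For small $\varepsilon$, make the following canonical changes. Each is analytic in $\varepsilon$ and is the identity at $\varepsilon=0$.

1. Translate to $O_\varepsilon$ and diagonalise the quadratic part.
2. Straighten the Lagrangian manifolds $W^u$ and $W^s$.
3. Straighten the strong unstable curve $u=k(\xi)$ by $(u,\eta)\mapsto(u-k(\xi),\eta+k'(\xi)s)$. Treat the strong stable curve in the same way.

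Every monomial of $H$ now contains a stable and an unstable variable, and the terms $\xi^js$ and $\eta^ju$ are absent. Hence
$$H=-\xi\eta(\lambda+G_1)-us(\mu+G_2)+\varepsilon(\xi s^2G_3+\eta u^2G_4). \tag{A.1}$$
Here $G_1$ is a function of $\xi\eta$ plus $\varepsilon$ times an analytic function, and $G_2$ has the same form with $us$. Both vanish at $z=0$. No nonresonance condition is needed.

With $\ell=|\xi\eta|+|us|+|\varepsilon||z|$, Hamilton's equations give
$$\begin{aligned}\dot\xi&=(\lambda+O(\ell))\,\xi+O\big(|\varepsilon||u|(|u|+|s|)\big),\\ \dot u&=(\mu+O(\ell))\,u+O\big(|\varepsilon||\xi|(|\eta|+|s|)\big),\end{aligned} \tag{A.2}$$
and time-reversed equations for $\eta,s$.

**The boundary value problem.** In this appendix $T$ is the duration of the passage. Prescribe $\eta_0,s_0$ at time 0 and $\xi_T,u_T$ at time $T$, with $|\eta_0|,|\xi_T|\le d$ and $|s_0|,|u_T|\le L|\varepsilon|$.

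Write the equations in integral form, integrating stable variables from 0 and unstable variables from $T$. On the polydisc of radius $2d$, the nonlinear terms have Lipschitz constant $O(d)$. For small $d$ there is thus a unique solution. Integration along the segment $[0,T]$ extends it analytically to $\operatorname{Re}T\ge1$, $|\operatorname{Im}T|\le1$.

Put $e_+=|e^{-\mu(T-t)}|$ and $e_-=|e^{-\mu t}|$. Consider the closed set
$$|\xi|\le2d\,e_+,\qquad|\eta|\le2d\,e_-,\qquad|u|\le2L|\varepsilon|e_+,\qquad|s|\le2L|\varepsilon|e_-.$$
On it, $\int\ell\,|\mathrm dt|\le Cd^2$ for small $\varepsilon$. By (A.2), the integral terms for $\xi$ and $u$ are bounded by $C(d^3+L^2|\varepsilon|^3)e_+$ and $Cd^2L|\varepsilon|e_+$, with $C$ independent of $L\ge1$. For small $d$ the contraction preserves the set, and
$$|u(0)-e^{-\mu T}u_T|\le\tfrac12L|\varepsilon|\,|e^{-\mu T}|. \tag{A.3}$$

Put $\theta=|\varepsilon|+e^{-c_0T}$, so that $\int\ell\,|\mathrm dt|=O(\theta)$. Solve the first equation of (A.2) as a scalar linear equation, with forcing $O(\varepsilon^3e_+)$. Together with its counterpart for $\eta$, this gives $|\xi\eta|=O(e^{-\lambda T}+|\varepsilon|^3e^{-\mu T})$. The forcing in the second equation is then $O(\varepsilon\theta e^{-\mu T})$. We obtain
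$$\begin{aligned}\xi(t)&=e^{-\lambda(T-t)}\xi_T\,(1+O(\theta))+O(\varepsilon^3e_+),\\ u(t)&=e^{-\mu(T-t)}\big(u_T+O(\varepsilon\theta)\big),\end{aligned} \tag{A.4}$$
and the analogous formulas for $\eta,s$.

Substitution in (A.1) shows that, throughout the passage and with errors $O(\theta w)$,
$$\xi\eta\simeq\xi_T\eta_0e^{-\lambda T},\qquad us\simeq u_Ts_0e^{-\mu T},\qquad \Theta(\dot z)\simeq H\simeq-\lambda\xi\eta-\mu us. \tag{A.5}$$

**Proof of Lemma 1(1).** Stop the trajectory when $|u|=L|\varepsilon|$ or $|\xi|=d$. This must happen, since otherwise the trajectory lies in $W^s$ and $E=0$. Up to that time it solves the boundary value problem.

In the first case, (A.3) shows that $u(0)$ and $u_T$ have the same sign. In the second, (A.3) gives the bound on $u(0)$. Energy conservation gives $\xi(0)=O(|E|+\varepsilon^2)$, so $T\to\infty$ by (A.2). The remaining inequality follows from (A.5). ∎

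## Appendix B: Loop segments

For $\varepsilon=0$, the linearised loop map multiplies $u$ and $s$ by reciprocal positive factors. By the implicit function theorem, $(a,b,E,\varepsilon)$ therefore determines a unique nearby loop segment, analytically.

Let $\mathcal S_\sigma$ be its value of $s$ on In, and $\mathcal U_\sigma$ its value of $u$ on Out. At $\varepsilon=0$, $\mathcal S_\sigma$ vanishes when $a=0$, and $\mathcal U_\sigma$ vanishes when $b=0$. Thus
$$\begin{aligned}\mathcal S_\sigma&=\varepsilon\bar s_\sigma+O\big(|a|+|\varepsilon|(|b|+|E|+|\varepsilon|)\big),\\ \mathcal U_\sigma&=\varepsilon\bar u_\sigma+O\big(|b|+|\varepsilon|(|a|+|E|+|\varepsilon|)\big).\end{aligned} \tag{B.1}$$

For $a=b=E=0$, (A.1) forces $\eta=0$ on Out and $\xi=0$ on In. This segment is therefore part of a homoclinic orbit. Along it, $q_2-q_2(O_\varepsilon)=\varepsilon y+O(\varepsilon^2)$, where $y$ is the bounded solution of
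$$\ddot y=\mu^2y-\big[V_2(x_\sigma(t),0)-V_2(0,0)\big].$$
Convolution with $e^{-\mu|t|}/2\mu$ gives
$$y=\frac{m_\sigma}{2\mu}e^{-\mu t}+O(e^{-\lambda t})\quad(t\to+\infty),\qquad y=\frac{m_{\bar\sigma}}{2\mu}e^{\mu t}+O(e^{\lambda t})\quad(t\to-\infty).$$

By (A.1), the first-order part of $s$ on $W^s$ is exactly $\bar s_\sigma e^{-\mu(t-t_\sigma^+)}$. The coordinate changes contribute only $O(e^{-\lambda t})$ to $y$. Comparing coefficients, and arguing in the same way on $W^u$, gives
$$\bar s_\sigma=\frac{m_\sigma e^{-\mu t_\sigma^+}}{\sqrt{2\mu}},\qquad \bar u_\sigma=\frac{m_{\bar\sigma}e^{\mu t_\sigma^-}}{\sqrt{2\mu}}. \tag{B.2}$$
The unperturbed normal form is linear on its axes, so also
$$d=\sqrt{2\lambda}\,c_\sigma e^{-\lambda t_\sigma^+}=\sqrt{2\lambda}\,c_\sigma e^{\lambda t_\sigma^-}. \tag{B.3}$$
Using the perturbed exponents in (B.2) and (B.3) introduces only relative errors $O(\varepsilon)$.

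**Proof of Lemma 1(2).** In Appendix A take $\eta_0=\bar\sigma d$ and $\xi_T=\sigma'd$. The matching conditions are
$$s_0=\mathcal S_\sigma(a,u(0)),\qquad u_T=\mathcal U_{\sigma'}(s(T),b).$$
By (A.3), $u(0)$ and $s(T)$ are $O(\varepsilon e^{-\mu T})$. Cauchy's estimate shows that their derivatives in $(s_0,u_T)$ are $O(e^{-\mu T})$ on the bidisc of radius $L|\varepsilon|/2$. For $L$ and $\operatorname{Re}T$ large, the matching conditions define a contraction of that bidisc.

By (B.1), its fixed point satisfies
$$s_0=\varepsilon(\bar s_\sigma+O(\vartheta)),\qquad u_T=\varepsilon(\bar u_{\sigma'}+O(\vartheta)).$$
Insert these values, with (B.2) and (B.3), into (A.5), and shift $T$ by $t_\sigma^+-t_{\sigma'}^-$. The energy is
$$-2\lambda^2\,\bar\sigma\sigma'\,c_\sigma c_{\sigma'}e^{-\lambda T}-\tfrac12\varepsilon^2m_\sigma m_{\overline{\sigma'}}\,e^{-\mu T}+O(\vartheta w).$$
Since $c_{\bar\sigma}=c_\sigma$, the choices $\sigma'=\bar\sigma$ and $\sigma'=-\bar\sigma$ give the two lines of (3.3). ∎

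## References

1. E. Wigner, *Trans. Faraday Soc.* **34**, 29 (1938).
2. P. Pechukas and E. Pollak, *J. Chem. Phys.* **71**, 2062 (1979).
3. E. Pollak, M. S. Child and P. Pechukas, *J. Chem. Phys.* **72**, 1669 (1980).
4. S. Wiggins, L. Wiesenfeld, C. Jaffé and T. Uzer, *Phys. Rev. Lett.* **86**, 5478 (2001).
5. C.-B. Li, A. Shojiguchi, M. Toda and T. Komatsuzaki, *Phys. Rev. Lett.* **97**, 028302 (2006).
6. H. Teramoto, M. Toda and T. Komatsuzaki, *Nonlinearity* **28**, 2677 (2015).
7. R. S. MacKay and D. C. Strub, *Nonlinearity* **27**, 859 (2014).
8. R. G. Mullen, J.-E. Shea and B. Peters, *J. Chem. Phys.* **140**, 041104 (2014).
9. F. A. L. Mauguière, P. Collins, G. S. Ezra and S. Wiggins, arXiv:1304.3947 (2013).
10. D. V. Turaev and L. P. Shilnikov, *Soviet Math. Dokl.* **39**, 165 (1989).
11. D. Turaev, *Regul. Chaotic Dyn.* **19**, 681 (2014).
12. D. Turaev, "Multi-pulse homoclinic loops in systems with a smooth first integral", in *Ergodic Theory, Analysis, and Efficient Simulation of Dynamical Systems* (Springer, 2001).
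13. M. Berti and P. Bolle, arXiv:math/0009177.
14. S. Bakrani, J. S. W. Lamb and D. Turaev, arXiv:2008.01911; S. Bakrani, arXiv:2411.02641.
15. L. P. Shilnikov, *Math. USSR Sb.* **3**, 353 (1967).
16. C. Conley and R. Easton, *Trans. Amer. Math. Soc.* **158**, 35 (1971).
17. R. S. MacKay, J. D. Meiss and I. C. Percival, *Physica D* **13**, 55 (1984).
18. N. Fenichel, *Indiana Univ. Math. J.* **21**, 193 (1971).
19. W. Pawłucki, "Quasi-regular boundary and Stokes' formula for a sub-analytic leaf", in *Seminar on Deformations*, Lecture Notes in Math. 1165 (Springer, 1985).
20. J. Moser, *Comm. Pure Appl. Math.* **9**, 673 (1956).
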